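\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OG}[1]{{\sf O}(#1)}
\newcommand{\SO}[1]{{\sf SO}(#1)}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Questions}

\begin{document}

\title{Continuous canonical forms for compact group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one can continuously choose a vector in each orbit of an
orthogonal representation of a compact Lie group if and only if the invariants
form a polynomial algebra, and that the choice can then be made Lipschitz.
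We also determine when finitely many vectors can be chosen, which proves a
conjecture of Dym, Lawrence and Siegel, and we characterize the smooth actions
whose orbit map has a continuous cross-section.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $G$ be a closed subgroup of the orthogonal group of a Euclidean space~$V$.
A \emph{canonical form} for $(G,V)$ is a map $s\colon V\to V$ which is constant
on orbits and sends each vector to a point of its own orbit. It is the same
thing as a cross-section of the projection $\pi\colon V\to X=V/G$. Arranging the
eigenvalues of a symmetric matrix along the diagonal in increasing order is a
continuous canonical form for the conjugation action of~$\OG n$. On the other
hand, there is no continuous one for the scalar action of the circle on $\C^2$,
because the Hopf fibration has no section.

Which representations have a continuous canonical form? Polar representations
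of connected groups do, by the work of Dadok~\cite{D} and of Palais and
Terng~\cite{PT}: each orbit meets a closed Weyl chamber exactly once. Polarity
is not necessary. The map $A\mapsto(A^tA)^{1/2}$ is a canonical form for left
multiplication of square matrices by $\OG n$, and it is Lipschitz by an
inequality of Araki and Yamagami~\cite{AY}. Paulsen~\cite{Pa} studied the
question for unitary similarity of matrices. It is also the universal case of
the problem of lifting continuous maps from $X$ to $V$, for which
see~\cite{PR}. More recently it has come up in equivariant machine learning.
There Dym, Lawrence and Siegel~\cite{DLS} answered it for the actions of
$\OG d$, $\SO d$ and the symmetric group on $n$-tuples of points of~$\R^d$.
We know of no earlier criterion that applies to an arbitrary representation.
In this paper we give one.

Recall that $X$ is stratified by orbit types. Its \emph{boundary} $\partial X$
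is the closure of the union of the strata of codimension one. The
representation is \emph{coregular} if $\R[V]^G$ is a polynomial algebra.

\begin{thm}\label{main}
For a closed subgroup $G$ of $\OG V$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a continuous canonical form.
\item[(b)] There is a Lipschitz, positively homogeneous canonical form with
values in the fixed point set of a principal isotropy group.
\item[(c)] Every non-principal orbit belongs to $\partial X$.
\item[(d)] The representation is coregular.
\end{enumerate}
\end{thm}

Thus the finite groups with a continuous canonical form are the reflection
groups, and for connected simple groups the complete list can be read off from
Schwarz's tables~\cite{S1}. For a non-polar example, let $\OG n$ act on pairs
$(A,x)$ formed by a symmetric matrix and a vector. The invariants are freely
generated by $\tr A^j$ and $x^tA^{j-1}x$ for $1\le j\le n$. So these pairs have a
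Lipschitz canonical form, although for $n\ge2$ diagonalizing $A$ does not
even give a continuous one.

When (a) fails one may try to choose several points in each orbit. Let
$\Sym^NV$ be the space of unordered $N$-tuples $[y_1]+\dots+[y_N]$, repetitions
allowed, with the distance $\min_\tau\max_i|y_i-y'_{\tau(i)}|$, where $\tau$ runs
over the permutations. An \emph{$N$-valued canonical form} is a $G$-invariant
map $s\colon V\to\Sym^NV$ such that all points of $s(p)$ lie in $Gp$. Write
$m(p)$ for the order of the image of the slice representation at~$p$. It is $1$
on principal orbits, finite on \emph{regular} orbits (those of maximal
dimension), and infinite on the remaining, \emph{singular}, ones. Put
\[ m=\sup\{\,m(p)\mid\pi(p)\notin\partial X\,\}. \]

\begin{thm}\label{multi}
The number $m$ is finite if and only if every singular orbit belongs to
$\partial X$. A continuous $N$-valued canonical form exists if and only if $m$ is
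finite and divides~$N$. In this case there is a Lipschitz one.
\end{thm}

For a finite group, $m$ is the order of the stabilizer of a chamber of the
subgroup generated by the reflections, that is, the index of this subgroup.
The case of a finite group without reflections corresponds
to~\cite[Thm.~2.8]{DLS}.

A \emph{frame} assigns to each $p\in V$ a non-empty set $\mathcal F(p)\subset G$ in
such a way that $\mathcal F(gp)=g\mathcal F(p)$. It \emph{preserves continuity} if,
for every continuous function $\varphi$, the average of $\varphi(g^{-1}p)$ over
$g\in\mathcal F(p)$ is a continuous function of $p\in V$. (It will not matter how
the average is defined where $\mathcal F(p)$ is infinite.) It was proved
in~\cite[Thm.~2.10]{DLS} that $\SO2$ has no such frame of bounded cardinality on
$\R^{2\times n}$, $n\ge2$. The same was conjectured there for $\SO d$ on
$\R^{d\times n}$ with $n\ge d$, while for $\OG d$ with $n>d$ only cardinality one was
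excluded~\cite[Table~1]{DLS}.

\begin{cor}\label{frames}
Let $G=\SO d$ with $n\ge d\ge2$, or $G=\OG d$ with $n>d\ge2$, act on $\R^{d\times n}$.
The cardinality of a frame that preserves continuity is unbounded, already on
the matrices of rank~$d$.
\end{cor}

For actions on manifolds there is exactly one further obstruction.

\begin{thm}\label{mfd}
Let a compact Lie group $G$ act smoothly on a connected manifold $M$, and let
$M_0$ be the union of the principal orbits. Then $M\to M/G$ has a continuous
cross-section if and only if the fibre bundle $M_0\to M_0/G$ has one and every
non-principal orbit belongs to the boundary of~$M/G$.
\end{thm}

Our canonical forms come from the gradient flow of the distance to the boundary,
the flow behind Sharafutdinov's retraction onto a soul. We select in each orbit
the vectors whose flow lines arrive in a fixed slice. This gives no formula, so
the following remain open.

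\begin{quest}
Can the canonical form in Theorem~\ref{main}(b) be taken semialgebraic? Can its
Lipschitz constant be bounded independently of the representation?
\end{quest}

\section{Representations without boundary}\label{without}

We write $\nu_p$ for the normal space of $Gp$ at $p$, and call its vectors
\emph{horizontal}. The slice theorem~\cite{Br} will be used freely. For small
$u\in\nu_p$ it gives $G_{p+u}=(G_p)_u$, and it identifies the slice representation
of $G$ at $p+u$ with that of $G_p$ at~$u$. The codimension in $X$ of the stratum
of $\pi(p)$ is the cohomogeneity of $G_p$ on the orthogonal complement of its
fixed space in $\nu_p$. It follows that $\pi(p)\notin\partial X$ if and only if
$\nu_p/G_p$ has empty boundary. We put
\[ Z=\pi^{-1}(\partial X),\qquad \Omega=V\setminus Z . \]
Canonical forms on invariant subsets of $V$ are defined in the obvious way.
Balls are centred at the origin.

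\subsection{Passage to slices}

\begin{lem}\label{slice}
Let $s$ be a continuous $N$-valued canonical form on an invariant open set, and
let $y$ have multiplicity $c\ge1$ in $s(y)$. For small $u\in\nu_y$, the $c$ points
of $s(y+u)$ near $y$ can be written as $g_j(y+u_j)$ with $g_j\in G^0$, in such a way
that $u\mapsto[u_1]+\dots+[u_c]$ is a continuous $c$-valued canonical form for
$G_y$ on a ball in~$\nu_y$.
\end{lem}

\begin{proof}
Let $\rho$ be the nearest point projection of a tube onto $Gy$. Choose a
continuous map $\gamma$ from a neighbourhood of $y$ in $Gy$ to $G^0$ with
$\gamma(q)y=q$. The $c$ points $y_j$ in question form an unordered tuple that
depends continuously on $u$, and only on the orbit $G_yu$. Put
$g_j=\gamma(\rho(y_j))$. Then $g_j^{-1}y_j$ lies in the slice at $y$ and on the orbit
of $y+u$. So it equals $y+u_j$ with $u_j\in G_yu$.
\end{proof}

\begin{lem}\label{finite}
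Let $G$ be finite and without reflections, and let $s$ be a continuous $N$-valued
canonical form on a ball. Then $|G|$ divides $N$ and
$s(p)=\frac N{|G|}\sum_{g\in G}[gp]$.
\end{lem}

\begin{proof}
We argue as in~\cite[Thm.~2.8]{DLS}. The points of the ball with trivial isotropy
form the complement of finitely many subspaces of codimension at least two,
so they form a connected dense set. On this set the multiplicity of $p$ in
$s(p)$ is locally constant, hence constant. The formula follows there by
invariance, and everywhere by continuity.
\end{proof}

\subsection{The obstruction}

\begin{lem}\label{obstruction}
If $\partial X=\emptyset$ and there is a continuous $N$-valued canonical form $s$ on
a ball $B$, then $G$ is finite.
\end{lem}

\begin{proof}
We use induction on $\dim V$, the case $\dim V\le1$ being clear. Let $p\in B$ be
non-zero and let $y$ be a point of $s(p)$. The representation of $G_y$ on
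$\nu_y\cap y^\perp$ has no boundary. By Lemma~\ref{slice} and the induction
hypothesis, its image is finite. Thus all non-zero vectors are regular.

Next we produce a canonical form for $G^0$ on $B\setminus\{0\}$. Let
$\Gamma=G/G^0$, denote the projection by $g\mapsto\bar g$, and let $\Gamma_p$ be the
image of $G_p$. Fix a set $T\subset G$ of representatives for $\Gamma$. For $y\in Gp$
put $T(y,p)=\{g\in T\mid gy\in G^0p\}$. If $y=kp$, this set represents the coset
$\Gamma_p\bar k^{-1}$. Therefore
\[ s^0(p)=\sum_{y\in s(p)}\frac{|\Gamma|}{|\Gamma_p|}\sum_{g\in T(y,p)}[gy] \]
is an $N|\Gamma|$-valued canonical form for $G^0$. Here the points $y$ are counted
with multiplicity.

To prove continuity of $s^0$ at $p\ne0$, it is enough to consider $p'=p+u$ with
$u\in\nu_p$ tending to~$0$. Let $y=kp$ have multiplicity $c\ge1$ in $s(p)$, and let
$H$ be the kernel of the slice representation at~$p$. The finite group $G_p/H$
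contains no reflection of $\nu_p$. By Lemmas~\ref{slice} and~\ref{finite}, the
points of $s(p')$ near $y$ are $y_j=g_jkh_jp'$, where $g_j\in G^0$ and the classes
of $h_1,\dots,h_c\in G_p$ run through all elements of $G_p/H$ equally often. Now
$T(y_j,p')$ represents $\Gamma_{p'}\bar h_j^{-1}\bar k^{-1}$. Since
$H\subset G_{p'}\subset G_p$, these $c$ cosets cover $\Gamma_p\bar k^{-1}$ evenly.
Hence, for each $g\in T(y,p)$, the terms $[gy_j]$ enter $s^0(p')$ with total weight
$c|\Gamma|/|\Gamma_p|$, and no other $g$ occurs with the~$y_j$. As $gy_j\to gy$, we get
$s^0(p')\to s^0(p)$.

Suppose that $G$ is infinite. Let $S\subset B$ be a sphere about the origin. All
orbits in $S$ have the same positive dimension, so $E=S/G^0$ is a compact
connected orbifold of dimension $b<\dim S$. We have $b\ge1$, for otherwise the
origin would be a stratum of codimension one. In particular $S$ is simply
connected. The normal bundle of the orbits in $S$ is then orientable, and $G^0$
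preserves its orientations. So $E$ is orientable, and there is a non-zero class
$e\in H^b(E;\Q)$. Its pull-back under $\pi^0\colon S\to E$ vanishes, since
$H^b(S;\Q)=0$.

We conclude by the usual transfer argument. For a compact polyhedron $A$ one has
$H^*(\Sym^nA;\Q)=H^*(A^n;\Q)^{S_n}$, see~\cite[Ch.~III]{Br}. So a class $a$ on $A$
determines, naturally in~$A$, a class $\hat a$ on $\Sym^nA$ which pulls back to
$\sum_i\mathrm{pr}_i^*a$. Take $n=N|\Gamma|$. The composition of
$s^0\colon E\to\Sym^nS$ with $\Sym^n\pi^0$ is the diagonal map, which pulls $\hat e$
back to $ne\ne0$. But $(\Sym^n\pi^0)^*\hat e=0$ by naturality. This is a
contradiction.
\end{proof}

\begin{cor}\label{necessary}
If there is a continuous $N$-valued canonical form $s$ on $V$, then $m(p)$ is
finite and divides $N$ for every $p\in\Omega$.
\end{cor}

\begin{proof}
Let $y$ have multiplicity $c\ge1$ in $s(p)$. By Lemma~\ref{slice}, we may apply
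Lemmas~\ref{obstruction} and~\ref{finite} to the slice representation at~$y$.
So $m(p)=m(y)$ is finite and divides~$c$. Now sum over~$y$.
\end{proof}

\subsection{Frames}

We can already prove Corollary~\ref{frames}. At a non-principal matrix of rank
$r$, the non-trivial part of the slice representation is the sum of $n-r$ copies
of $\R^{d-r}$. Here $r\le d-2$ for $\SO d$ and $r\le d-1$ for $\OG d$. In both cases
$n-r\ge2$, so this part has cohomogeneity at least two. Hence
$\partial X=\emptyset$. By Lemma~\ref{obstruction}, there is no continuous
$N$-valued canonical form for any~$N$.

Suppose that $\mathcal F$ preserves continuity and that $|\mathcal F(p)|\le N$ for all
$p$ of rank~$d$. For such $p$ put
\[ s(p)=\frac{N!}{|\mathcal F(p)|}\sum_{g\in\mathcal F(p)}[g^{-1}p]. \]
This is an $N!$-valued canonical form on a dense set. If points $p_i$ of this set
converge to any $p\in V$, then $s(p_i)$ is bounded, and the mean of every
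continuous function over $s(p_i)$ has a limit that depends only on~$p$. These
means separate the points of $\Sym^{N!}V$. Thus $s$ extends to a continuous
canonical form on $V$, which is impossible.

\section{Representations with boundary}\label{with}

The purpose of this section is to construct Lipschitz canonical forms. We begin
with two estimates. On $\Lg\subset\mathfrak{so}(V)$ we use the Hilbert--Schmidt norm,
so that $|\eta p|\le|\eta||p|$ and $|[\xi,\eta]|\le2|\xi||\eta|$.

\subsection{Action fields}

\begin{lem}\label{lower}
Let a compact Lie group $G$ act orthogonally on $V$, not necessarily effectively,
and fix an invariant inner product on $\Lg$. Let $\sigma_V(p)$ be the distance from
$p$ to the set formed by the origin and the singular points. There is $c>0$ such
that
\[ |\eta p|\ge c\,\sigma_V(p)\dist(\eta,\Lg_p)\qquad
\text{for all $p\in V$, $\eta\in\Lg$.} \]
\end{lem}

\begin{proof}
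We use induction on $\dim V$. By homogeneity, invariance and compactness of the
unit sphere, it suffices to fix a unit vector $q$ and to treat $p=q+w$ with $w$
small in $W=\nu_q\cap q^\perp$. Let $K=G_q$, so that $\Lg_p=\Lk_w$, and write
$\eta=\eta_1+\eta_2\in\Lk\oplus\Lk^\perp$. Then $\eta p=\eta_2q+\eta_2w+\eta_1w$, where
$\eta_1w\in W$. Projecting to $T_q(Gq)$ gives $|\eta_2|\le C|\eta p|$ for small $w$.
Consequently $|\eta_1w|\le C'|\eta p|$.

If $q$ is regular, then $\Lk_w=\Lk$ and we are done. If $q$ is singular, then so
is $q+w'$ for every small $w'\in W$ which is zero or singular for $K$. Hence
$\sigma_V(p)\le\sigma_W(w)$. By induction,
$\sigma_V(p)\dist(\eta_1,\Lk_w)\le C''|\eta_1w|$, and the lemma follows.
\end{proof}

Given a subspace $\Lm\subset\Lg$, let $L_p\colon\Lm\to V$ be the map
$\eta\mapsto\eta p$. In the next lemma the obvious bound for the integrand is a
multiple of $1/t$. It is horizontality that makes the integral converge.

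\begin{lem}\label{integral}
Let $\gamma\colon[0,1]\to V$ be $1$-Lipschitz and horizontal almost everywhere.
Assume $|\eta\gamma(t)|\ge\beta t|\eta|$ for all $\eta\in\Lm$ and all $t$, where
$\beta>0$. Then
\[ \int_0^1\bigl\|L_{\gamma(0)}(L_{\gamma(t)}^*L_{\gamma(t)})^{-1}\bigr\|\,dt\le C_0, \]
where $C_0$ depends only on $\beta$ and $n=\dim\Lm$.
\end{lem}

\begin{proof}
Fix $t>0$. Put $q=\gamma(0)$, $e=\gamma(t)-q$, $Q=L_q$, $E=L_e$ and $P=Q+E$. Then
$\|E\|\le t$. For $\zeta\in\Lg$, horizontality gives
\[ |\langle\zeta q,e\rangle|
=\Bigl|\int_0^t\langle\zeta(q-\gamma(\tau)),\gamma'(\tau)\rangle\,d\tau\Bigr|
\le\tfrac12t^2|\zeta|. \]
The operator $D=Q^*E-E^*Q$ satisfies
$\langle D\eta,\xi\rangle=\langle[\xi,\eta]q,e\rangle$, so $\|D\|\le t^2$. Moreover,
\[ Q^*Q=P^*P-2E^*P+E^*E-D. \]
Let $\varphi$ be a unit eigenvector of $P^*P$ with eigenvalue $\lambda^2$, so that
$|P\varphi|=\lambda\ge\beta t$. We obtain
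\[ |Q^*Q\varphi|\le\lambda^2+2t\lambda+2t^2\le\kappa\lambda^2,
\qquad\kappa=1+2/\beta+2/\beta^2. \]
Let $(e_j)$ be an orthonormal basis of eigenvectors of $Q^*Q$, and put
$\mu_j=|Qe_j|$. Then $|\langle\varphi,e_j\rangle|\le1$ and
$\mu_j^2|\langle\varphi,e_j\rangle|\le\kappa\lambda^2$. Therefore
\[ |Q(P^*P)^{-1}\varphi|\le\sum_j\frac{\mu_j|\langle\varphi,e_j\rangle|}{\lambda^2}
\le\sum_{\mu_j>0}\min\Bigl\{\frac\kappa{\mu_j},\frac{\mu_j}{\beta^2t^2}\Bigr\}. \]
The norm of $Q(P^*P)^{-1}$ is at most $n$ times the last sum. The $\mu_j$ do not
depend on $t$, and each minimum has integral $2\sqrt\kappa/\beta$ over
$(0,\infty)$. So we may take $C_0=2n^2\sqrt\kappa/\beta$.
\end{proof}

\subsection{The flow}\label{flow}

Assume $Z\ne\emptyset$. It is a closed invariant cone with empty interior. Put
$f=\dist(\cdot,Z)$. The space $X$, with the distance $d$ between orbits, is an
Alexandrov space of non-negative curvature, and $\partial X$ is its boundary in the
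sense of Alexandrov geometry, cf.~\cite[\S2]{GL}. By a theorem of Perelman, the
distance to the boundary of such a space is concave along shortest
paths~\cite[Thm.~3.3.1]{Pe}. Hence $f$ is concave on the segment $[p,q]$ whenever
$|p-q|=d(\pi p,\pi q)$.

A vector $u$ is a \emph{supergradient} of $f$ at $p\in\Omega$ if
$f(q)\le f(p)+\langle u,q-p\rangle+o(|q-p|)$. It has length at most $1$, and it is
horizontal since $f$ is constant on $Gp$. By concavity,
\begin{equation}\label{concave}
f(q)\le f(p)+\langle u,q-p\rangle\qquad\text{if }|p-q|=d(\pi p,\pi q).
\end{equation}
Let $a>0$ be the maximum of $f$ on the unit sphere, attained at $e$. Apply
\eqref{concave} to a point $q$ of $G(\lambda e)$ nearest to $p$, and let
$\lambda\to\infty$. This gives $|u|\ge a$.

As a distance function, $f$ is locally semiconcave on $\Omega$. We recall the
standard properties of the gradient flow of such a function,
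see~\cite[Ch.~III]{Bz} or~\cite[\S2]{Pe}. From each $p\in\Omega$ there issues a
unique Lipschitz curve $t\mapsto F_t(p)$ whose velocity is almost everywhere a
supergradient. The derivative of $f$ along it is almost everywhere the square of
the speed. The curve can be continued as long as it stays in a compact subset
of~$\Omega$, and $F$ is locally Lipschitz in $(t,p)$. In our case $F_t$ is therefore
defined for all $t\ge0$, and
\begin{equation}\label{growth}
f(F_t(p))\ge f(p)+a^2t .
\end{equation}
By uniqueness, $(F_t)$ is a semigroup of equivariant maps.

We claim that $h(t)=d(\pi F_tp,\pi F_tq)^2$ does not increase. For almost every
$t$, the function $h$ is differentiable at $t$ and the two curves have velocities
$u$, $u'$ that are supergradients. After translating $q$ by an element of $G$, we
have $|F_\tau p-F_\tau q|^2\ge h(\tau)$ with equality at $\tau=t$. So
$h'(t)=2\langle u-u',F_tp-F_tq\rangle$. This is non-positive by~\eqref{concave},
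applied at both ends of the segment.

Thus $F_t$ induces a $1$-Lipschitz map of $\Omega/G$, which extends to a
$1$-Lipschitz map $\Phi_t\colon X\to X$. The curves $t\mapsto\Phi_t(x)$ are
$1$-Lipschitz and start at $x$. By~\eqref{growth}, they avoid $\partial X$ for $t>0$.

\subsection{The canonical form}\label{construction}

Assume in addition that all points of $\Omega$ are regular. Choose $v\in\Omega$ with
$\pi(v)=\Phi_1(\pi(0))$. Put $K=G_v$, and let $H$ be the kernel of the slice
representation at~$v$. Then $H$ is a principal isotropy group, and it has finite
index $m(v)$ in~$K$.

Let $\rho$ be the nearest point projection of the $\varepsilon$-tube around $Gv$ onto
$Gv$. We take $\varepsilon\le1$ so small that $\rho$ is smooth and that, at each point
of the slice $\rho^{-1}(v)\subset v+\nu_v$, the horizontal component of any
$\zeta\in\nu_v$ has length at least $|\zeta|/2$. This is possible because $v$ is
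regular.

Let $B_0$ be the set of principal points in the open $\varepsilon$-ball $B$. For
$p\in B_0$ we have $d(\pi F_1p,\pi v)\le|p|<\varepsilon$. So
$\psi=\rho\circ F_1\colon B_0\to Gv$ is defined, equivariant and locally Lipschitz.
Put $Y=\psi^{-1}(v)$. Every orbit in $B_0$ meets $Y$ in exactly one $K$-orbit. For
$y\in Y$, the group $G_y$ is contained in $K$ and conjugate in $G$ to $H$. It has the
same dimension and number of components as $H$, so it is an open subgroup of $K$
of index $m(v)$. Hence
\[ s(p)=Gp\cap Y \]
is an $m(v)$-valued canonical form on $B_0$.

\begin{lem}\label{lip}
The map $s$ is Lipschitz on $B_0$.
\end{lem}

\begin{proof}
By invariance, it suffices to compare $s(p)$ and $s(q)$ when
$|p-q|=d(\pi p,\pi q)=\ell$. Let $c\colon[0,\ell]\to V$ be the unit speed segment from
$p$ to~$q$. By Kleiner's lemma~\cite[Ch.~3]{AB}, the isotropy group at its interior
points is $G_p\cap G_q$. As $p$ and $q$ are principal, $c$ lies in $B_0$ and has
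constant isotropy group. Choose a Lipschitz curve $g$ in $G$ with
$g(r)v=\psi(c(r))$, and put $y(r)=g(r)^{-1}c(r)\in Y$. The groups
$G_{y(r)}=g(r)^{-1}G_pg(r)$ are open in $K$ and vary continuously, so they are all
equal. Thus $ky(0)\mapsto ky(\ell)$, $k\in K$, is a bijection from $s(p)$ to $s(q)$.
It remains to bound $|y'(r)|$ almost everywhere by a constant independent of $p$
and~$q$.

Consider the Lipschitz map $z(r,t)=F_t(y(r))$ on $[0,\ell]\times[0,1]$, and denote
its partial derivatives by subscripts. We have
$G_{y(r)}\subset G_{z(r,t)}\subset G_{z(r,1)}\subset K$, so the isotropy algebra of $z$ is
always $\Lk$. Take $\Lm=\Lk^\perp$. The origin and all singular points lie in $Z$, so
$\sigma_V\ge f$. By Lemma~\ref{lower} and~\eqref{growth}, there is $\beta>0$, depending
only on the representation, with
\begin{equation}\label{beta}
|\eta z(r,t)|\ge\beta t|\eta|\qquad(\eta\in\Lm).
\end{equation}
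The vector $z_t$ is horizontal and $|z_t|\le1$. Where $z_r$ exists, write
\[ z_r=w+\xi z,\qquad w\in\nu_z,\quad\xi\in\Lm . \]
Then $|w|\le1$, because $r\mapsto\pi z(r,t)=\Phi_t(\pi c(r))$ is $1$-Lipschitz.

For $\eta\in\Lm$, the differential of the $1$-form $\langle\eta x,dx\rangle$ on $V$ is
$2\langle\eta\,\cdot,\cdot\rangle$. This $1$-form vanishes along the curves
$t\mapsto z(r,t)$. Stokes' formula, which holds for Lipschitz maps, applies to the
rectangles $[r_1,r_2]\times[0,t]$. It shows that for every $t$ and almost every $r$,
\begin{equation}\label{stokes}
\langle\eta z,\xi z\rangle(r,t)-\langle\eta z,\xi z\rangle(r,0)
=2\int_0^t\langle\eta z_t,z_r\rangle(r,\tau)\,d\tau .
\end{equation}
By Fubini's theorem, for almost every $r$ this holds for all $\eta\in\Lm$, for
almost every $t$ and for $t=0,1$. Fix such an~$r$. The operator $L_z^*L_z$ is
invertible and Lipschitz in $t\in[0,1]$. So $\xi$ agrees, for these values of $t$,
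with a Lipschitz function of $t$, which we again call $\xi$. Differentiating
\eqref{stokes} gives
\[ \langle\eta z_t,\xi z\rangle+\langle\eta z,\xi z_t\rangle+\langle\eta z,\xi_tz\rangle
=2\langle\eta z_t,w\rangle+2\langle\eta z_t,\xi z\rangle . \]
Now $\langle\eta z,\xi z_t\rangle-\langle\eta z_t,\xi z\rangle
=\langle[\eta,\xi]z,z_t\rangle=0$. Hence
$\langle\eta z,\xi_tz\rangle=2\langle\eta z_t,w\rangle$, and so
\begin{equation}\label{ode}
|L_z^*L_z\,\xi_t|\le2 .
\end{equation}

The curve $r\mapsto z(r,1)$ lies in the slice $\rho^{-1}(v)$. By the choice of
$\varepsilon$ we have $|z_r(r,1)|\le2$, and then $|\xi(r,1)|\le2/\beta$
by~\eqref{beta}. Finally,
\[ y'(r)=w(r,0)+L_{y(r)}\xi(r,1)-\int_0^1L_{y(r)}\xi_t\,dt . \]
By \eqref{beta}, \eqref{ode} and Lemma~\ref{integral}, we get
$|y'(r)|\le1+2/\beta+2C_0$.
\end{proof}

Since $B_0$ is dense in $B$, the map $s$ extends to a Lipschitz $m(v)$-valued
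canonical form on~$B$. We restrict it to the sphere of radius $\varepsilon/2$ and
extend by positive homogeneity. The result is a Lipschitz $m(v)$-valued
canonical form on~$V$.

\subsection{Proof of Theorem~\ref{multi}}\label{conclusion}

Suppose that all singular orbits belong to $\partial X$. Then there are a point
$v\in\Omega$ and a Lipschitz $m(v)$-valued canonical form. For $Z\ne\emptyset$ we have
just seen this. For $Z=\emptyset$ the origin is regular, so $G$ is finite, and we
take $v=0$ and $s(p)=\sum_g[gp]$. By Corollary~\ref{necessary}, $m(p)$ divides
$m(v)$ for all $p\in\Omega$. Hence $m=m(v)$ is finite. Repeating points gives
Lipschitz $N$-valued forms for all multiples $N$ of~$m$.

Conversely, if $m$ is finite, then $\Omega$ has no singular points. If a continuous
$N$-valued form exists, the same holds by Corollary~\ref{necessary}, which then
also shows that $m=m(v)$ divides~$N$. This proves Theorem~\ref{multi}.

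Condition (c) of Theorem~\ref{main} says that $m=1$, so (a) implies (c). If (c)
holds, then either $G$ is trivial, or subsection~\ref{construction} applies with
$K=H$ and $G_y=H$ for all $y\in Y$. The canonical form constructed there then takes
its values in the subspace $V^H$, which gives~(b). Clearly (b) implies (a).

\section{Coregular representations}

We complete the proof of Theorem~\ref{main} by comparing (c) and (d). Put
$R=\R[V]^G$ and $\mathcal X=\operatorname{Spec}(R\otimes\C)$. Since $R$ is positively
graded, it is a polynomial algebra if and only if $\mathcal X$ is smooth at the
image of the origin. More generally, $\mathcal X$ is smooth at the image of $p\in V$
if and only if the slice representation at $p$ is coregular. This is Luna's slice
theorem~\cite{Lu} applied to the complexification, see~\cite[\S5]{S2}.

\subsection{From invariants to the boundary}

The implication from (d) to (c) is essentially known, cf.~\cite{S2}, and we give
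the short argument. Suppose that (d) holds and that $\Omega$ contains non-principal
points. Choose one, $p$, whose isotropy group $K$ is minimal. Let $W\ne0$ be the
orthogonal complement of the fixed space of $K$ in $\nu_p$. By minimality, all
non-zero vectors of $W$ are principal for~$K$. So the quotient $E$ of the unit
sphere of $W$ is a closed manifold. Its dimension $b$ is positive, as $p\notin Z$.

The representation $(K,\nu_p)$ is coregular, and hence so is $(K,W)$. As $W$ has no
linear invariants, $|x|^2$ belongs to a system of free generators of $\R[W]^K$.
Their gradients are horizontal and generically independent, so there are at most
$b+1$ of them. Since invariants separate orbits, the remaining generators embed
$E$ in $\R^b$. This contradicts invariance of domain.

\subsection{From the boundary to invariants}

Assume (c). If $Z=\emptyset$, then $G$ is trivial. Otherwise we first find a
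homogeneous $\delta\in R$ of degree $D>0$, non-negative and vanishing on $Z$, such
that
\begin{equation}\label{theta}
\theta(P)=\langle\nabla\delta,\nabla P\rangle/\delta\ \in R\qquad\text{for all }P\in R .
\end{equation}
For coregular groups, relations of this kind were studied by Sartori and
Talamini~\cite{ST}. Compare also Schwarz's work~\cite{S3} on vector fields on
$\mathcal X$.

Let $R^0=\R[V]^{G^0}$ and $k=\dim X$. A compact connected group has no non-trivial
real characters, so the irreducible factors of an element of $R^0$ lie in $R^0$.
Thus $R^0$ is factorial. Let $Z_1,\dots,Z_l$ be the connected components of the
preimages in $V$ of the strata of codimension one. They are $G^0$-invariant
semialgebraic cones and connected analytic submanifolds. So the ideal
$I_i\subset R^0$ of $Z_i$ is homogeneous and prime. Generators of $R^0$ embed $V/G^0$
in a Euclidean space, and they map $V$ and $Z_i$ onto semialgebraic sets of
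dimensions $k$ and $k-1$. Therefore $\dim R^0=k$ and $\dim R^0/I_i=k-1$. It follows
that $I_i$ is generated by one homogeneous element~$\delta_i$.

For $P\in R$ the field $\nabla P$ is $G$-equivariant, hence tangent to $Z_i$. So
$\langle\nabla\delta_i,\nabla P\rangle\in I_i=\delta_iR^0$. The group $G$ permutes the $Z_i$,
so it multiplies $\delta=\prod\delta_i^2$ by a positive character, which must be
trivial. This $\delta$ has the required properties.

The derivation $\theta$ in~\eqref{theta} lowers degrees by two. Hence $e^{t\theta}$ is
an automorphism of $R$ for every $t$. Let $p(t)$ be an integral curve of
$\nabla\log\delta$ in $\{\delta>0\}$. Then
\[ P(p(t))=(e^{t\theta}P)(p(0))\qquad(P\in R). \]
By Euler's identity, $|p(t)|^2=|p(0)|^2+2Dt$ and
$(\log\delta(p(t)))'=|\nabla\log\delta|^2\ge D^2/|p(t)|^2$. So the curve exists for all
$t\ge0$, and $\delta(p(t))/|p(t)|^D$ does not decrease.

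Fix a unit vector $e$ with $\delta(e)>0$, take $p(0)=\lambda e$, and let $\lambda\to0$.
Along a subsequence, $p(1)$ converges to a point $v$ with $|v|^2=2D$ and
$\delta(v)>0$. Moreover $P(v)=(e^\theta P)(0)$ for all $P\in R$. Thus an automorphism of
$\mathcal X$ takes the image of $0$ to the image of~$v$. Since $v\notin Z$, condition
(c) says that the slice representation at $v$ is trivial. Therefore $\mathcal X$ is
smooth at both points, and (d) holds.

\section{Addendum}

We close with the proof of Theorem~\ref{mfd}. Give $M$ a complete invariant
metric, and write $X=M/G$ and $X_0=M_0/G$.

Let $s\colon X\to M$ be a continuous cross-section. It restricts to one over $X_0$.
Lemma~\ref{slice} holds in $M$, with $\exp_yu$ in place of $y+u$. So the slice
representation at $s(x)$ has a continuous canonical form on a ball. If
$x\notin\partial X$, this representation is trivial by Lemmas~\ref{obstruction}
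and~\ref{finite}, that is, $x\in X_0$.

Conversely, assume $X\setminus X_0=\partial X$, and let $s_0$ be a continuous
cross-section over $X_0$. Every slice representation satisfies condition (c).
Choose a locally finite cover of $X$ by quotients $U_1,U_2,\dots$ of tubes. Each
$U_i$ is identified, in a locally bi-Lipschitz way, with a ball in the orbit space
of a slice representation. Let $\Phi^i_t$ be the flow of subsection~\ref{flow} on
that orbit space, or the identity if the representation is trivial. For $t>0$,
all values of $\Phi^i_t$ are principal.

Choose Lipschitz functions $\varphi_i\ge0$ with compact support in $U_i$ and without
common zero. Scale them so that, for $t\in[0,1]$, the map
$h^i_t(x)=\Phi^i_{t\varphi_i(x)}(x)$ takes $U_i$ into itself and moves points by at most
$2^{-i}$. Extend it by the identity outside $U_i$, and put
\[ h_t=\cdots\circ h^2_t\circ h^1_t . \]
On a bounded set only finitely many factors act. So $h$ is locally Lipschitz in
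$(t,x)$, and $h_0$ is the identity. For $t>0$ we have $h_t(x)\in X_0$. Indeed, the
first factor with $\varphi_i(x)>0$ moves $x$ into $X_0$, and all factors preserve~$X_0$.

The map $M_0\to X_0$ is a Riemannian submersion with compact fibres. Hence the curve
$t\mapsto h_t(x)$, $t\in(0,1]$, has a unique horizontal lift $\gamma_x$ with
$\gamma_x(1)=s_0(h_1(x))$. This lift is Lipschitz, locally uniformly in $x$, so it
extends to $t=0$. The point $s(x)=\gamma_x(0)$ lies over~$x$.

If $x_j\to x$, every subsequence of $(\gamma_{x_j})$ has a subsequence converging
uniformly on $[0,1]$. The limit is a Lipschitz lift of $t\mapsto h_t(x)$ that ends at
$s_0(h_1(x))$. It is horizontal, since the velocities converge weakly. So it equals
$\gamma_x$. Thus $s(x_j)\to s(x)$, and $s$ is a continuous cross-section.

\end{document}
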